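\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Si}{\Sigma}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\vp}{\varphi}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}
\title[The $SU(\infty)$ Toda Equation]{The $SU(\infty)$ Toda Equation and the Gaiotto--Maldacena Boundary Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the singular boundary value problem for the $SU(\infty)$ Toda equation on $\Si\times[0,N]$ by which Gaiotto and Maldacena proposed to construct gravity duals of $\mathcal N=2$ superconformal field theories. For any closed Riemann surface with any regular punctures, a solution exists if and only if an averaged orbifold Euler characteristic is negative, and it is unique. We prove that the resulting eleven-dimensional geometry has exactly the predicted orbifold singularities. We also obtain folded hyperk\"ahler structures on closed simply connected $4$-manifolds.
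\end{abstract}
\maketitle

\section{Introduction}

Gaiotto \cite{G} associated a four-dimensional superconformal field theory to an integer $N$ and a closed Riemann surface $\Si$ with marked points $p_1,\dots,p_n$, each labelled by a partition of $N$. Such labelled points are called regular punctures. In 2009, Gaiotto and Maldacena \cite{GM} proposed a construction of the dual solutions of eleven-dimensional supergravity. It uses the ansatz of Lin, Lunin and Maldacena \cite{LLM}, which reduces the field equations to the $SU(\infty)$ Toda equation
\begin{equation}\label{Toda}
\Delta D+\pa_y^2e^D=0.
\end{equation}
Here $z=x_1+ix_2$ is a holomorphic coordinate on $\Si$, $\Delta=\pa_{x_1}^2+\pa_{x_2}^2$, and $e^D|dz|^2$ is a family of conformal metrics parametrized by $y\in[0,N)$. This family should be stationary at $y=0$ and shrink linearly to zero at $y=N$. At $p_j$ it should have cone angle $2\pi/k_j(y)$, where $k_j$ is a step function determined by the partition. The prediction is that this problem defines a geometry whose only singularities are of the type $\CC^2/\ZZ_m$ and come from the steps of the $k_j$. These singularities account for the flavor symmetry of the field theory.

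When there are no marked points, the problem is solved by the Maldacena--N\'u\~nez family $(N^2-y^2)g_{\mathrm{hyp}}$ \cite{MN}. The same formula applies on a hyperbolic orbifold when every $k_j$ is constant \cite{GM}, \cite{BBG}. General punctures have been studied by imposing a rotational symmetry in $z$, under which \eqref{Toda} can be linearized \cite{W}; see \cite{GM}, \cite{RS}, \cite{ABB}, \cite{BBMN}. This describes a neighborhood of one puncture, but a punctured surface of negative Euler characteristic has no such symmetry. Some special solutions without this symmetry appear in \cite{PSS}. On the analytic side, Li and Liu \cite{LL} solved Dirichlet problems for equations of Toda type in order to construct Poincar\'e--Einstein metrics. As far as we know, existence, uniqueness and regularity for the Gaiotto--Maldacena problem have remained open as soon as one of the $k_j$ is nonconstant.

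We now fix notation. A \emph{profile} is a nonincreasing step function $k:[0,N]\to\{1,2,\dots\}$ whose jumps lie in $(0,N)$. A partition $N=\ell_1+\ell_2+\cdots$ with $\ell_1\geq\ell_2\geq\cdots$ gives the profile which equals $\ell_i$ on consecutive intervals of length $\ell_i$. We allow $N>0$ and the positions of the jumps to be arbitrary real numbers. If $\Si$ is connected of genus $\gamma$ and $p_j$ carries the profile $k_j$, set
\[
\al_j(y)=1-\frac1{k_j(y)},\qquad \chi(y)=2-2\gamma-\sum_{j=1}^n\al_j(y).
\]
Thus $\chi(y)$ is the orbifold Euler characteristic of the slice at height $y$. The boundary conditions are stated precisely in Definition \ref{def}.

\begin{theorem}\label{main}
(i) Equation \eqref{Toda} has a solution satisfying the Gaiotto--Maldacena boundary conditions with data $(p_j,k_j)$ if and only if
\begin{equation}\label{stable}
\int_0^N\chi(y)\,dy<0.
\end{equation}

(ii) This solution is unique.
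\end{theorem}

If $k_j$ comes from a partition with $n_j$ parts, then \eqref{stable} reads
\[
N(2\gamma-2)+\sum_j(N-n_j)>0.
\]
On the sphere, $\chi(y)$ may change sign, so the slices need not all be hyperbolic orbifolds.

For the next statement, we count the final value $k_j(N)$ as one more drop of the profile, from $k_j(N)$ to $0$.

\begin{theorem}\label{regular}
The supergravity metric and four-form determined by this solution extend smoothly, in the orbifold sense, to $AdS_5\times X$, where $X$ is a closed $6$-dimensional orbifold. The singular set of $X$ consists of one $2$-sphere with transverse singularity $\CC^2/\ZZ_m$, of type $A_{m-1}$, for each drop of size $m\geq2$ in each profile.
\end{theorem}

Equation \eqref{Toda} also governs hyperk\"ahler $4$-manifolds with a circle action rotating the complex structures \cite{BF}, \cite{L}. In that setting the condition at $y=0$ is a fold in the sense of Hitchin \cite{H}. Hitchin's compact examples, and their deformations constructed by Biquard \cite{B}, live on sphere bundles over surfaces of genus at least two. We obtain simply connected ones.

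\begin{corollary}\label{folded}
For every $r\geq6$, the connected sum of $r$ copies of $S^2\times S^2$ carries a folded hyperk\"ahler structure.
\end{corollary}

Our approach comes from the work of He and Mazzeo \cite{HM} on the extended Bogomolny equations. They too solve a scalar equation for a $y$-dependent metric on a line bundle over $\Si$, with a logarithmic singularity at the boundary and further singularities at marked points. They subtract an explicit singular part and control the remainder by the maximum principle. To compare two solutions they use a distance which satisfies a differential inequality, and they dispose of the marked points by subtracting a small multiple of a function with a stronger pole. Only a crude estimate is then needed at the worst singular points.

We use this last idea both for uniqueness and for Theorem \ref{regular}, where the second solution is supplied by a complex Monge--Amp\`ere equation. The barriers of \cite{HM} depend on a monotone zeroth order term, which \eqref{Toda} lacks. Their role is taken by the lower bound in Proposition \ref{smooth}, which is what allows us to reach the sharp condition \eqref{stable}.

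\section{Preliminaries}

\subsection{Hyperk\"ahler Geometry}
Let $D$ solve \eqref{Toda}, and write
\[
W=-\pa_yD,\qquad H=We^D=-\pa_ye^D,
\]
so that $\Delta D=\pa_yH$. Assume for now that $W>0$. Consider the circle bundle of covectors $w\,dz$ with $|w|^2=e^{D(z,y)}$, with the connection form
\[
\theta=d\arg w+\tfrac12(\pa_{x_2}D\,dx_1-\pa_{x_1}D\,dx_2).
\]
Since $W>0$, we may use $(z,w)$ as complex coordinates on its total space and regard $y$ as a function of them. Then
\[
\vartheta:=d\log w-\pa_zD\,dz=-\tfrac12W\,dy+i\theta
\]
has type $(1,0)$ and does not depend on the choice of $z$. The metric of \cite{BF} and its K\"ahler form are
\begin{equation}\label{hk}
\begin{split}
h&=W(dy^2+e^D|dz|^2)+\frac4W\theta^2=H|dz|^2+\frac4H\,|dw-w\,\pa_zD\,dz|^2,\\
\omega&=2\theta\wedge dy+H\,dx_1\wedge dx_2.
\end{split}
\end{equation}
The Hermitian matrix of $h$ in the coordinates $(z,w)$ has determinant $4$.

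We shall need a potential for $\omega$. Fix $y_*$ and let $\Phi=\int_y^{y_*}(\log|w|^2-D(z,s))\,ds$. The integrand vanishes at $s=y$, so
\[
\pa\Phi=(y_*-y)\,d\log w-\Big(\int_y^{y_*}\pa_zD\,ds\Big)dz.
\]
Using $\bar\pa y=-\bar\vartheta/W$ and $\Delta D=\pa_yH$, we find
\[
\pa\bar\pa\Phi=W^{-1}\vartheta\wedge\bar\vartheta+\tfrac14\big(H-H(z,y_*)\big)dz\wedge d\bar z.
\]
Therefore
\begin{equation}\label{potential}
\omega=2i\pa\bar\pa\big(\Phi+\psi(z)\big)\quad\text{whenever}\quad\Delta\psi=H(\cdot,y_*).
\end{equation}
In particular $h$ is K\"ahler, and it is hyperk\"ahler with holomorphic symplectic form $2\,dw\wedge dz$. The Killing field $K=\pa/\pa\arg w$ satisfies
\begin{equation}\label{moment}
|K|^2=4/W,\qquad K^\flat=4\theta/W,\qquad\iota_K\omega=2\,dy.
\end{equation}

\subsection{The Eleven-Dimensional Fields}
Suppose that $y>0$ and $W>0$. Set
\begin{equation}\label{llm}
\begin{split}
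e^{-6\lambda}&=\frac{W}{y(1+yW)},\qquad g_4=\frac{4\theta^2}{1+yW}+\frac Wy(dy^2+e^D|dz|^2),\\
F&=2\theta\wedge d(y^3e^{-6\lambda})+2y(1-y^2e^{-6\lambda})\,d\theta+H\,dx_1\wedge dx_2.
\end{split}
\end{equation}
By \cite{LLM}, \cite{GM}, the metric and four-form
\[
e^{2\lambda}\big(4g_{AdS_5}+y^2e^{-6\lambda}g_{S^2}+g_4\big),\qquad F\wedge\vol_{S^2}
\]
are, up to constant normalizations, a supersymmetric solution of eleven-dimensional supergravity. Substituting \eqref{hk} and \eqref{moment} into \eqref{llm} gives
\begin{equation}\label{llmhk}
\begin{gathered}
e^{6\lambda}=\frac y4\big(4y+|K|^2\big),\qquad g_4=\frac1y\Big(h-\frac{K^\flat\otimes K^\flat}{4y+|K|^2}\Big),\\
F=\omega+2\,d\Big(\frac{yK^\flat}{4y+|K|^2}\Big).
\end{gathered}
\end{equation}
Thus in the region $y>0$ these fields are smooth, and $g_4$ is positive definite, wherever $h$, $\omega$, $K$ and $y$ are smooth. This includes the zeroes of $K$.

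\subsection{Two Analytic Lemmas}
Put $P(y)=N^2-y^2$, and regard $y/N$ as the height function on the unit sphere $S^4$. Smooth functions on $\Si\times[-N,N]$ are the same as smooth $O(4)$-invariant functions on $\Si\times S^4$, and for these
\[
\pa_y^2(P\phi)=P\phi_{yy}-4y\phi_y-2\phi=(\Delta_{S^4}-2)\phi.
\]
Hence, for a smooth conformal metric $g$ on $\Si$, the degenerate equation
\begin{equation}\label{deg}
\Delta_gv+\pa_y^2(Pe^v)+f=0
\end{equation}
is the invariant case of
\begin{equation}\label{lift}
\Delta_gv+\Delta_{S^4}e^v-2e^v+f=0.
\end{equation}
Adding variables to remove a degeneracy is a familiar device; compare \cite{LL}.

\begin{lemma}\label{elliptic}
Let $f$ be smooth. Smooth solutions of \eqref{lift} on an open set satisfy interior estimates of all orders in terms of $\sup|v|$, $g$ and $f$. A bounded solution which is smooth off a finite union of submanifolds of codimension at least two extends smoothly across them.
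\end{lemma}
\begin{proof}
The equation has the form $\operatorname{div}(\mathsf A\nabla v)=2e^v-f$ with $\mathsf A=\mathrm{Id}\oplus e^v\mathrm{Id}$, and this is uniformly elliptic when $v$ is bounded. For a bounded $H^1_{\mathrm{loc}}$ solution, the De Giorgi--Nash theorem gives a H\"older estimate, and Schauder theory gives the rest \cite[Chapters 6 and 8]{GT}.

The exceptional set in the second statement has zero capacity, so there are cutoffs $\kappa_i$ which vanish near it and tend to $1$ in $H^1_{\mathrm{loc}}$. Testing against $\kappa_i^2\beta^2v$, with $\beta$ a fixed cutoff, shows that $v\in H^1_{\mathrm{loc}}$. Testing against $\kappa_i\beta$ then shows that $v$ is a weak solution across the set.
\end{proof}

\begin{lemma}\label{kato}
Let $\phi,\psi$ be smooth functions on an open subset of $\Si\times\RR$ with $\{\phi>0\}=\{\psi>0\}$. If $\Delta_g\phi+\pa_y^2\psi\geq0$, then $\Delta_g\phi_++\pa_y^2\psi_+\geq0$ as distributions.
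\end{lemma}
\begin{proof}
Kato's inequality \cite{K} gives $\Delta_g\phi_+\geq1_{\{\phi>0\}}\Delta_g\phi$ on each slice and $\pa_y^2\psi_+\geq1_{\{\psi>0\}}\pa_y^2\psi$ on each vertical line. Add the two.
\end{proof}

\section{Boundary Conditions}

\subsection{The Gaiotto--Maldacena Conditions}
Write $\Si^\circ=\Si\setminus\{p_1,\dots,p_n\}$. Near $p_j$ we always use a coordinate $z$ centered at $p_j$.

\begin{definition}\label{def}
A smooth solution $e^D|dz|^2$ of \eqref{Toda} on $\Si^\circ\times[0,N)$ satisfies the Gaiotto--Maldacena boundary conditions with data $(p_j,k_j)$ if
\begin{itemize}
\item[(a)] $\pa_yD=0$ at $y=0$, and $\pa_yD\leq0$ everywhere;
\item[(b)] $D-\log(N-y)$ is bounded near each point of $\Si^\circ\times\{N\}$;
\item[(c)] for each $j$, and each $y\in[0,N)$ which is not a jump of $k_j$, the function
\[
\widehat D_j(z,y):=D(z,y)+\al_j(y)\log|z|^2
\]
is bounded as $z\to0$.
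\end{itemize}
\end{definition}

The sign in (a) is necessary for $g_4$ to be Riemannian. In the rotationally symmetric description of \cite{GM}, $k_j(y)$ is the slope of the line charge density at the point where that density equals $y$. Note that nothing is assumed at the jumps.

We extend $D$, $\al_j$ and $\chi$ evenly to negative $y$. By (a), the extension of $D$ is a $C^{2,1}$ solution of \eqref{Toda}, and hence smooth. The following crude estimate is all that we shall need near a jump.

\begin{lemma}\label{crude}
For every $y_1<N$, $\ \int_0^{y_1}|\widehat D_j(z,y)|\,dy=o(\log(1/|z|))$ as $z\to0$.
\end{lemma}
\begin{proof}
We may assume that $y_1$ is not a jump. Since $D$ is monotone in $y$, condition (c) at $0$ and $y_1$ gives $|\widehat D_j|\leq C\log(1/|z|)$ for $y\in[0,y_1]$ and $z$ small. In the same way, $\widehat D_j$ is uniformly bounded on each compact subinterval of $[0,N)$ containing no jump of $k_j$. Treating the $\delta$-neighborhoods of the jumps separately, we bound the integral by $C_\delta+C\delta\log(1/|z|)$ for every $\delta>0$.
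\end{proof}

\subsection{The Model at a Jump}
Suppose that a profile drops from $k$ to $l\geq1$ at $y_0$, and let $m=k-l$. The map $(a,b)\mapsto(z,w)$ given by
\begin{equation}\label{toric}
z=a^lb^k,\qquad w=a^{1-l}b^{1-k}
\end{equation}
is an $m$-fold covering of $(\CC^*)^2$. Its deck transformations are $(a,b)\mapsto(\varpi a,\varpi^{-1}b)$ with $\varpi^m=1$. We have $dw\wedge dz=m\,da\wedge db$, and $K$ lifts to $\frac1m(k\,\pa_{\arg a}-l\,\pa_{\arg b})$. Moreover,
\begin{equation}\label{logs}
\begin{split}
\log|w|^2+(1-\tfrac1k)\log|z|^2&=\tfrac mk\log|a|^2,\\
\log|w|^2+(1-\tfrac1l)\log|z|^2&=-\tfrac ml\log|b|^2.
\end{split}
\end{equation}
The model solution corresponds to the flat metric $h=2m(|da|^2+|db|^2)$, with $y=y_0-\frac12(k|a|^2-l|b|^2)$ and $e^D=|w|^2$. The $a$-axis lies over the segment $\{z=0,\ y<y_0\}$ and the $b$-axis over $\{z=0,\ y>y_0\}$. We show in Section 6 that the metric $h$ of every solution is smooth in these coordinates.

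\subsection{The Area of the Slices}
Let $g_0$ be the conformal metric on $\Si$ with constant curvature and area one, and $\Delta_0$ its Laplacian. Integrals over $\Si$ refer to $g_0$. Choose functions $G_j\geq0$ with $\Delta_0G_j=4\pi(1-\delta_{p_j})$, so that $G_j+\log|z|^2$ is smooth near $p_j$. The singular part of a solution is
\[
S=\sum_j\al_j(y)G_j.
\]
If $e^D|dz|^2=e^ug_0$, then \eqref{Toda} becomes $\Delta_0u+\pa_y^2e^u=4\pi(2-2\gamma)$, or equivalently
\begin{equation}\label{global}
\Delta_0(u-S)+\pa_y^2e^u=4\pi\chi(y)\quad\text{over }\Si^\circ.
\end{equation}

Fix a smooth function $0\leq\kappa\leq1$ which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Let $\kappa_R$ equal $\kappa(R^{-1}\log(1/|z|))$ near each $p_j$ and $1$ elsewhere. Then $\Delta_0\kappa_R$ is supported where $R\leq\log(1/|z|)\leq2R$, and its $L^1$ norm is $O(1/R)$. By Lemma \ref{crude}, every solution satisfies
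\begin{equation}\label{cutoff}
\lim_{R\to\infty}\int_{-y_1}^{y_1}\int_\Si|u-S|\,|\Delta_0\kappa_R|=0\qquad(y_1<N).
\end{equation}

\begin{proposition}\label{necessary}
If $u$ is a solution as in Definition \ref{def}, then
\begin{equation}\label{area}
A(y):=\int_\Si e^{u(\cdot,y)}=-4\pi\int_y^N\int_0^s\chi(s')\,ds'\,ds,
\end{equation}
and \eqref{stable} holds.
\end{proposition}
\begin{proof}
We have $e^u\leq e^{u(\cdot,0)}$, which is integrable by (c). By dominated convergence, $A$ is continuous and tends to $0$ as $y\to\pm N$. Test \eqref{global} against $\kappa_R\beta(y)$ with $\beta\in C_c^\infty(-N,N)$ and let $R\to\infty$. By \eqref{cutoff}, $A''=4\pi\chi$ as distributions. Since $A$ is even, \eqref{area} follows. Consequently $A(y)/(N-y)\to-4\pi\int_0^N\chi$ as $y\to N$, and this limit is positive by (b).
\end{proof}

\section{Existence of Solutions}

We first solve \eqref{deg} with smooth data. We then smooth out the marked points and the jumps, and prove estimates which survive in the limit.

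\subsection{The Equation with Smooth Data}

\begin{proposition}\label{smooth}
Let $g$ be a smooth conformal metric on $\Si$, and let $f\in C^\infty(\Si\times[-N,N])$ be even in $y$. Suppose that for some constants $B,c>0$,
\begin{equation}\label{hyp}
f+B\int_0^yf\,ds\geq c\quad\text{on }\Si\times[0,N].
\end{equation}
Then \eqref{deg} has an even solution $v\in C^\infty(\Si\times[-N,N])$, and
\begin{equation}\label{lower}
v+B\int_0^yv\,ds\geq-C\quad\text{on }\Si\times[0,N],
\end{equation}
where $C$ depends only on $B$, $c$ and $N$.
\end{proposition}
\begin{proof}
We first prove \eqref{lower} for any smooth even solution. Put $U=\int_0^yv\,ds$ and $Q=v+BU$. In view of \eqref{potential}, $U$ plays the part of a K\"ahler potential, and $Q$ is modelled on the test function in the second order estimate of Aubin and Yau \cite{Y}.

Let $\mathcal L=\Delta_g+Pe^v\pa_y^2$. Expanding \eqref{deg}, and separately integrating it from $0$ to $y$, gives
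\[
\mathcal Lv=-f+e^v(2+4yv_y-Pv_y^2),\qquad\mathcal LU=-\int_0^yf\,ds+2ye^v.
\]
Hence
\begin{equation}\label{LQ}
\mathcal LQ\leq-c+e^v(2+2By+4yv_y).
\end{equation}
Let $Q_0$ be the minimum of $Q$ on $\Si\times[0,N]$. We may assume that $Q_0<0$. The minimum is not attained at $y=0$, since there we would have $Q_y=Bv=BQ_0<0$. At a minimum point we therefore have $Q_y\leq0$ and $\mathcal LQ\geq0$. This is true even if $y=N$, because $P(N)=0$. So $v_y\leq-Bv$ at that point, and \eqref{LQ} yields
\[
c\leq e^v(2+2BN+4BN|v|).
\]
It follows that $v\geq-C_0(B,c,N)$ at that point.

On the other hand, $\pa_y(e^{By}U)=e^{By}Q\geq e^{By}Q_0$, so $BU\geq(1-e^{-BN})Q_0$ everywhere. Evaluating $Q$ at the minimum gives $Q_0\geq-C_0+(1-e^{-BN})Q_0$. Thus $Q_0\geq-C_0e^{BN}$, which is \eqref{lower}.

For existence we apply the continuity method to \eqref{lift} with $f_t=(1-t)c+tf$, $0\leq t\leq1$, among $C^{2,1/2}$ functions on $\Si\times S^4$ which are $O(4)$-invariant and even. Each $f_t$ satisfies \eqref{hyp}, and $v=\log(c/2)$ is a solution for $t=0$.

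The linearization $\phi\mapsto\Delta_g\phi+(\Delta_{S^4}-2)(e^v\phi)$ is elliptic of index zero. Its adjoint $\Delta_g+e^v\Delta_{S^4}-2e^v$ has no kernel, by the maximum principle. So the linearization is invertible, and since it commutes with the symmetries, the set of solvable $t$ is open.

At a maximum of $v$, \eqref{lift} gives $2e^v\leq\max f_t$. Together with \eqref{lower}, this bounds $|v|$ independently of $t$. By Lemma \ref{elliptic}, the set of solvable $t$ is closed.
\end{proof}

\subsection{Approximate Solutions}
Assume \eqref{stable} for the rest of this section. Constants are independent of the small parameter $\ep>0$.

Let $G_j^\ep=\tau_\ep(G_j)$, where $\tau_\ep$ is smooth, concave and nondecreasing, equals the identity on $[0,1/\ep]$, and is eventually constant. Then $G_j^\ep$ is smooth, $0\leq G_j^\ep\leq G_j$, and
\[
\Delta_0G_j^\ep=4\pi(1-\delta_j^\ep),
\]
where $\delta_j^\ep\geq0$ is smooth and its support shrinks to $p_j$. Let $\al_j^\ep$ be obtained by mollifying $\al_j$ with an even kernel within distance $\ep$ of its jumps. It is even, nonincreasing on $[0,N]$, and has the same mean $\bar\al_j$ over $[0,N]$ as $\al_j$. Put $S^\ep=\sum\al_j^\ep G_j^\ep$ and $\chi^\ep=2-2\gamma-\sum\al_j^\ep$. Since $\al_j(0)<1$, we can fix $q>1$ such that
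\[
\mathcal E:=\exp\Big(\sum_j\al_j(0)G_j\Big)\in L^q(\Si).
\]

\begin{lemma}\label{approx}
The equation
\begin{equation}\label{eqep}
\Delta_0(u-S^\ep)+\pa_y^2e^u=4\pi\chi^\ep
\end{equation}
has a solution $u^\ep=\eta^\ep+\log P+v^\ep$ with the following properties. The function $\eta^\ep\in C^\infty(\Si)$ is bounded on compact subsets of $\Si^\circ$, uniformly in $\ep$. The function $v^\ep$ is smooth and even on $\Si\times[-N,N]$, and satisfies \eqref{lower} with $B$ and $C$ independent of $\ep$.
\end{lemma}
\begin{proof}
By \eqref{stable} there is $\nu>0$ such that the numbers $\mu_j=\bar\al_j-\nu$ satisfy
\[
c_0:=4\pi\Big(2\gamma-2+\sum_j\mu_j\Big)>0.
\]
Let $E=\exp(\sum\mu_jG_j^\ep)$. Then $E\leq\mathcal E$, and $I=\int_\Si E$ lies between two positive constants. The solution $\xi$ of $\Delta_0\xi=c_0(E/I-1)$ with mean zero is therefore uniformly bounded, since $W^{2,q}(\Si)\subset C^0(\Si)$. Set $\eta^\ep=\log E+\xi$ and $g=e^{\eta^\ep}g_0$. Then \eqref{eqep} becomes \eqref{deg} for $v^\ep$, with
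\[
f=\frac{c_0}{I}e^{-\xi}+4\pi e^{-\eta^\ep}\sum_j(\al_j^\ep-\mu_j)\,\delta_j^\ep.
\]

The first term is at least a constant $c>0$. To treat the others, fix $y_*>0$ smaller than every jump and let $B=1/(\nu y_*)$. Since $\al_j^\ep$ is nonincreasing, $\int_0^y(\al_j^\ep-\mu_j)\geq\nu y$ on $[0,N]$. Also, $\al_j^\ep-\mu_j$ is positive on $[0,y_*]$ and at least $-1$ everywhere. Hence
\[
\al_j^\ep-\mu_j+B\int_0^y(\al_j^\ep-\mu_j)\,ds\geq0\quad\text{on }[0,N].
\]
So \eqref{hyp} holds, and Proposition \ref{smooth} applies.
\end{proof}

\subsection{Uniform Estimates}
In this subsection we write $u=u^\ep$. Integration of \eqref{eqep} over $\Si$ shows that $A^\ep(y)=\int_\Si e^u$ is given by \eqref{area} with $\chi^\ep$ in place of $\chi$. On $[0,N]$, the function $\chi^\ep$ is nondecreasing and has a fixed negative mean. Therefore
\begin{equation}\label{areabd}
C^{-1}P\leq A^\ep\leq CP.
\end{equation}

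\begin{lemma}\label{mono}
On $\Si\times[0,N)$ we have $u_y\leq0$ and $e^u\leq C\mathcal E$.
\end{lemma}
\begin{proof}
Differentiating \eqref{eqep} gives, for $0<y<N$,
\[
\Delta_0u_y+\pa_y^2(e^uu_y)=-4\pi\sum_j(\al_j^\ep)'\delta_j^\ep\geq0.
\]
By Lemma \ref{kato}, $\int_\Si(\pa_ye^u)_+$ is a convex function of $y$. It is continuous on $[0,N]$ and vanishes at both endpoints, so it is zero. Thus $u_y\leq0$.

In particular $\pa_y^2e^u\leq0$ at $y=0$, so $\phi=(u-S^\ep)(\cdot,0)$ satisfies $\Delta_0\phi\geq4\pi\chi(0)$. By Jensen's inequality, $\int_\Si\phi\leq\log A^\ep(0)\leq C$. Green's representation formula now gives $\phi\leq C$. Hence $e^u\leq e^{u(\cdot,0)}\leq C\mathcal E$.
\end{proof}

\begin{lemma}\label{slices}
If $y\in(0,N)$ is not a jump of any profile, then $|u-S^\ep|\leq C(y)$ on $\Si\times\{y\}$ for all small $\ep$.
\end{lemma}
\begin{proof}
Choose an interval $J$ around $y$ whose closure lies in $(0,N)$ and contains no jump. For small $\ep$, $S^\ep$ and $\chi^\ep$ do not depend on the height in $J$. Let $\beta\in C_c^\infty(J)$ be nonnegative with integral one, and put $u_\beta=\int\beta(s)u(\cdot,s)\,ds$. Then
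\[
\Delta_0(u_\beta-S^\ep)=4\pi\chi(y)-\int\beta''(s)e^{u(\cdot,s)}\,ds.
\]
The right side is bounded in $L^q$ by Lemma \ref{mono}. Hence $|u_\beta-S^\ep-c_\beta|\leq C$, where $c_\beta=\int_\Si(u_\beta-S^\ep)$.

Jensen's inequality gives $c_\beta\leq C$. If $s\in J$ lies to the right of the support of $\beta$, then $u(\cdot,s)\leq u_\beta$, so $A^\ep(s)\leq Ce^{c_\beta}\int_\Si\mathcal E$. By \eqref{areabd}, $c_\beta\geq-C$. Thus $u_\beta-S^\ep$ is uniformly bounded. Finally, $u(\cdot,y)$ lies between two such averages, with $\beta$ supported on either side of $y$.
\end{proof}

\begin{lemma}\label{top}
Fix $y_1\in(0,N)$ larger than every jump. Then $u-\log P$ is uniformly bounded on compact subsets of $\Si^\circ\times[0,N]$, and
\[
|u-S^\ep-\log P|\leq C\quad\text{on }\Si\times[y_1,N].
\]
\end{lemma}
\begin{proof}
For $y\geq y_1$, $S^\ep$ is independent of $y$, and $\phi=u-S^\ep-\log P$ satisfies
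\[
\Delta_0\phi+e^{S^\ep}(\Delta_{S^4}e^\phi-2e^\phi)=4\pi\chi(N)
\]
on the product of $\Si$ with a spherical cap. At an interior maximum, $e^\phi\leq2\pi|\chi(N)|$, since $S^\ep\geq0$. On the boundary $y=y_1$, $\phi$ is bounded by Lemma \ref{slices}. So $\phi\leq C$.

Together with Lemma \ref{mono}, this bounds $v^\ep$ from above on $\mathcal K\times[0,N]$ for each compact $\mathcal K\subset\Si^\circ$. Then \eqref{lower} bounds $v^\ep$ from below on the same set. This proves the first claim.

It remains to bound $\phi$ from below over a small disc $\mathbb D$ around $p_j$. Fix $\rho\in C^\infty(\overline{\mathbb D})$ with $\Delta_0\rho=4\pi\chi(N)$, and let $\phi_1=u-S^\ep-\rho-\log(N-y)$. Write $N-y=|t|^2/4$ with $t\in\RR^4$. Then $\pa_y^2((N-y)e^{\phi_1})=\Delta_te^{\phi_1}$, so
\[
\Delta_0\phi_1+e^{S^\ep+\rho+\phi_1}\big(\Delta_t\phi_1+|\nabla_t\phi_1|^2\big)=0.
\]
By the maximum principle, $\phi_1$ attains its minimum on $\pa\mathbb D\times[y_1,N]$ or on $\mathbb D\times\{y_1\}$. We have already bounded it on both sets.
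\end{proof}

\subsection{Passage to the Limit}

\begin{proposition}\label{exist}
If \eqref{stable} holds, there is a solution satisfying the Gaiotto--Maldacena boundary conditions. For this solution, $u-S-\log P$ is bounded on $\Si^\circ\times[y_1,N)$.
\end{proposition}
\begin{proof}
Over a compact subset of $\Si^\circ$ the $\delta_j^\ep$ vanish for small $\ep$. There $u^\ep-\log P$ solves \eqref{lift} with $g=g_0$ and $f=4\pi(2\gamma-2)$. By Lemmas \ref{top} and \ref{elliptic}, a subsequence converges smoothly on compact subsets of $\Si^\circ\times S^4$, and the limit gives an even solution of \eqref{Toda}.

Condition (a) follows from Lemma \ref{mono}. Condition (b) and the last assertion follow from Lemma \ref{top}. Lemma \ref{slices} gives (c) at every positive height which is not a jump of any profile. By monotonicity, (c) then holds at $p_j$ also at the heights where only other profiles jump. At $y=0$, the upper bound in (c) comes from Lemma \ref{mono} and the lower bound from monotonicity.
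\end{proof}

\section{Uniqueness}

In place of the Donaldson distance used in \cite{HM}, we measure the distance between two solutions by
\[
\sigma(y)=\int_\Si\big|e^{u_1(\cdot,y)}-e^{u_2(\cdot,y)}\big|.
\]
The use of an $L^1$ norm together with Kato's inequality is standard for nonlinear diffusion equations; see also \cite{BS}.

\begin{proposition}\label{convex}
If $u_1$ and $u_2$ satisfy the Gaiotto--Maldacena boundary conditions with the same data, then $\sigma$ is convex on $(-N,N)$.
\end{proposition}
\begin{proof}
The functions $u_1-u_2$ and $e^{u_1}-e^{u_2}$ have the same sign. Applying Lemma \ref{kato} to them and to their negatives gives
\[
\Delta_0|u_1-u_2|+\pa_y^2|e^{u_1}-e^{u_2}|\geq0\quad\text{on }\Si^\circ\times(-N,N).
\]
Test this against $\kappa_R\beta(y)$, where $0\leq\beta\in C_c^\infty(-N,N)$, and let $R\to\infty$. The first term tends to zero by \eqref{cutoff}. The second tends to $\int\sigma\beta''$ by dominated convergence. So $\sigma''\geq0$, and $\sigma$ is continuous by dominated convergence as well.
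\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) is Propositions \ref{necessary} and \ref{exist}. For (ii), $\sigma$ is convex and $0\leq\sigma\leq2A$, where $A(y)\to0$ as $y\to\pm N$. Hence $\sigma\equiv0$.
\end{proof}

\section{Regularity of the Geometry}

Let $D$ be the solution given by Theorem \ref{main}. We complete the circle bundle $\{|w|^2=e^D\}$ over $\Si^\circ\times[0,N)$ to a compact $4$-orbifold $M$ with boundary $\{y=0\}$, in such a way that $h$ is smooth on the interior.

\subsection{Away from the Jumps}\label{away}
By Lemma \ref{elliptic}, $D-\log P$ is smooth on $\Si^\circ\times[-N,N]$. Suppose that $k_j=k$ on a relatively open interval $J\subset[0,N]$. Set $z=\zeta^k$ and $w\,dz=\widetilde w\,d\zeta$. In the coordinate $\zeta$ the solution is $\widetilde D=\widehat D_j+\log k^2$. By monotonicity and Proposition \ref{exist}, $\widetilde D-\log P$ is locally bounded near $\zeta=0$ for $|y|\in J$. So Lemma \ref{elliptic} shows that it is smooth there too. The statements below apply in both kinds of chart.

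The function $W\geq0$ solves the linear elliptic equation $\Delta W+\pa_y^2(e^DW)=0$ and is not identically zero. The strong maximum principle and the Hopf lemma, which for nonnegative solutions need no sign on the zeroth order term, give
\begin{equation}\label{strict}
W>0\ \text{ for }0<y<N,\qquad\pa_yW>0\ \text{ at }y=0.
\end{equation}

Near $y=N$, $e^D$ is a smooth positive multiple of $N-y$. So $H$ is smooth and positive, $\pa_zD$ is smooth, and the relation $|w|^2=e^D$ expresses $N-y$ as a smooth positive multiple of $|w|^2$. By \eqref{hk}, $h$ extends smoothly across $w=0$.

Over $p_j$ we attach the charts $(\zeta,\widetilde w)$ modulo the action $(\varpi\zeta,\varpi^{-1}\widetilde w)$, $\varpi^k=1$. This action is free except at the origin, which lies over $(p_j,N)$. We have now constructed $M$ except over the points $(p_j,y_0)$ with $y_0$ a jump of $k_j$. Its only singularities so far are one point of type $A_{k_j(N)-1}$ for each $j$ with $k_j(N)\geq2$.

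\subsection{At a Jump}
We use the following theorem of Caffarelli, Kohn, Nirenberg and Spruck \cite{CKNS}. Let $\Omega\subset\CC^2$ be a smooth bounded strongly pseudoconvex domain and $c>0$. Then every smooth function on $\pa\Omega$ extends to a strictly plurisubharmonic $\vp_1\in C^\infty(\overline\Omega)$ whose complex Hessian has determinant $c$.

\begin{proposition}\label{jump}
Suppose that $k_j$ drops from $k$ to $l=k-m$ at $y_0$. In the coordinates \eqref{toric}, $h$ extends to a smooth K\"ahler metric near $0\in\CC^2$, and $y$ extends smoothly with a nondegenerate critical point of index two. Thus $M$ is completed over $(p_j,y_0)$ by a single point, modelled on $\CC^2/\ZZ_m$.
\end{proposition}
\begin{proof}
Choose $0<y'<y_0<y''<N$ so that $k_j$ has no other jump in $[y',y'']$, and write $\widehat D=\widehat D_j$.

\emph{Step 1: the domain.} By \eqref{logs},
\begin{equation}\label{level}
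\log|w|^2-D(z,s)=
\begin{cases}
\frac mk\log|a|^2-\widehat D(z,s),&y'\leq s<y_0,\\[2pt]
-\frac ml\log|b|^2-\widehat D(z,s),&y_0<s\leq y''.
\end{cases}
\end{equation}
Define
\[
r_-(s)=\exp\big(\tfrac k{2m}\widehat D(0,s)\big)\ \ (s<y_0),\qquad r_+(s)=\exp\big(-\tfrac l{2m}\widehat D(0,s)\big)\ \ (s>y_0).
\]
By \eqref{strict}, both decrease strictly as $s$ approaches $y_0$. Call their limits $r_-^0,r_+^0\geq0$. We do not yet know that these vanish, so we set
\[
Z=\{b=0,\ |a|\leq r_-^0\}\cup\{a=0,\ |b|\leq r_+^0\}.
\]
Choose $R_-\in(r_-^0,r_-(y'))$ and $R_+\in(r_+^0,r_+(y''))$, and let
\[
\Omega=\Big\{\frac{|a|^2}{R_-^2}+\frac{|b|^2}{R_+^2}+\frac{|ab|^2}{\delta^2}<1\Big\}.
\]
This is a smooth, star-shaped, strongly pseudoconvex domain containing $Z$. If $\delta$ is small, then $z$ is small on $\overline\Omega$, and \eqref{level} gives $D(z,y'')<\log|w|^2<D(z,y')$ at all points of $\overline\Omega$ with $ab\neq0$. So $h$ is defined at these points, and $y'<y<y''$ there.

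A point $(a,0)\in\overline\Omega\setminus Z$ has $|a|=r_-(s)$ for some $s\in(y',y_0)$. Near it, $\zeta=a^{l/k}b$ and $\widetilde w=ka^{m/k}$ are holomorphic coordinates, and the point lies at height $s$ in the corresponding chart of \S\ref{away}. So $h$ is smooth there. The other axis is treated in the same way. Thus $h$ is a smooth K\"ahler metric near $\overline\Omega\setminus Z$, and its determinant in the coordinates $(a,b)$ is $4m^2$.

\emph{Step 2: the potential.} Solve $\Delta\psi=H(\cdot,y'')$ near $z=0$ with $\psi$ bounded. This is possible because the equation has a smooth invariant right side in the coordinate $z^{1/l}$. On $\{ab\neq0\}$ put
\[
\vp=\int_y^{y''}\big(\log|w|^2-D(z,s)\big)\,ds+\frac ml(y''-y_0)\log|b|^2+\psi(z).
\]
By \eqref{potential}, $\omega=2i\pa\bar\pa\vp$.

The integrand is negative for $s<y$ and positive for $s>y$. So the integral is the largest of the integrals over $[s,y'']$, $s\in[y',y'']$. By \eqref{level}, $\vp-\psi$ therefore differs by at most $\int_{y'}^{y''}|\widehat D(z,s)|\,ds$ from
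\[
\max_{y'\leq s\leq y''}\Big\{\frac mk(y_0-s)_+\log|a|^2+\frac ml(s-y_0)_+\log|b|^2\Big\}.
\]
This maximum is nonnegative, as we see by taking $s=y_0$, and it is bounded above on $\overline\Omega$. Since $C^{-1}|ab|^k\leq|z|\leq C|ab|^l$, Lemma \ref{crude} gives
\begin{equation}\label{sublog}
\vp=o\big(\log(1/|ab|)\big)\quad\text{uniformly as }ab\to0.
\end{equation}
The same holds on a slightly larger domain, obtained by increasing $R_\pm$.

Near a point of an axis outside $Z$, $\omega$ has a smooth local potential. Its difference from $\vp$ is pluriharmonic off the axis and satisfies \eqref{sublog}. It is then locally bounded, by the maximum principle on transverse discs, so it extends pluriharmonically. Hence $\vp$ is smooth on $\overline\Omega\setminus Z$, and in particular on $\pa\Omega$.

\emph{Step 3: comparison.} By \cite{CKNS} there is $\vp_1\in C^\infty(\overline\Omega)$, equal to $\vp$ on $\pa\Omega$, such that $\omega'=2i\pa\bar\pa\vp_1$ is a K\"ahler form with the same constant determinant as $\omega$. On $\{ab\neq0\}$ we then have
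\[
(\omega+\omega')\wedge i\pa\bar\pa(\vp-\vp_1)=0.
\]
This is a linear elliptic equation for $\vp-\vp_1$ without lower order terms. The pluriharmonic function $\Pi=\log(\delta/|ab|)\geq0$ solves it too, and we use $\Pi$ as the Poisson kernel is used in \cite{HM}.

For $\ep>0$, the functions $\pm(\vp-\vp_1)-\ep\Pi$ are nonpositive on $\pa\Omega$. By \eqref{sublog} they tend to $-\infty$ as $ab\to0$. The maximum principle gives $|\vp-\vp_1|\leq\ep\Pi$, and letting $\ep\to0$ shows that $\vp=\vp_1$. So $h$ extends to a smooth K\"ahler metric on $\Omega$.

\emph{Step 4: $Z$ is a point.} The field $K$ is linear in $(a,b)$, so $2\,dy=\iota_K\omega$ shows that $y$ extends smoothly to $\Omega$. Fix $s\in[y',y'']$ with $s\neq y_0$. At points with $ab\neq0$ close enough to $Z$, the quantity \eqref{level} is negative if $s<y_0$ and positive if $s>y_0$. Hence $y=y_0$ on $Z$.

On the other hand, away from the origin $K$ is nonzero and tangent to each axis, and $\omega$ restricts to an area form there. So $y$ is not constant on any disc in an axis. It follows that $r_\pm^0=0$ and $Z=\{0\}$. By \eqref{level} and the monotonicity of $D$, this implies that $(a,b)\to0$ whenever $(z,y)\to(0,y_0)$. Thus $\Omega/\ZZ_m$ contains everything lying over a neighborhood of $(p_j,y_0)$. Finally, $K$ has nonzero weights of opposite signs at the origin, so the critical point of $y$ there is nondegenerate of index two.
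\end{proof}

\subsection{The Compact Geometries}

\begin{proof}[Proof of Theorem \ref{regular}]
Let $X$ be obtained from $M\times S^2$ by collapsing the sphere over each point of $\pa M$. Near $y=0$ it is the product of the smooth $3$-manifold $\pa M$ with a ball in $\RR^3$, on which $y$ is the radius. By \S\ref{away} and Proposition \ref{jump}, $X$ is a closed orbifold with the stated singularities. By \eqref{llmhk}, the fields are smooth where $y>0$.

Near $y=0$, $D$ is smooth and even in $y$. So $V=W/y$ is a smooth function of $y^2$ and the remaining coordinates, and $V>0$ by \eqref{strict}. The same is true of $e^{-6\lambda}=V/(1+y^2V)$. We have
\[
V\,dy^2+y^2e^{-6\lambda}g_{S^2}=e^{-6\lambda}\big(g_{\RR^3}+V(y\,dy)^2\big),
\]
and the remaining terms of the metric are even in $y$. So the metric is smooth and nondegenerate. For the four-form, \eqref{llm} gives
\[
F=(H-y\pa_yH)\,dx_1\wedge dx_2+2y\,dy\wedge\pa_y\theta-2\,d(y^3e^{-6\lambda}\theta).
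\]
Here $H-y\pa_yH$ is $y^3$ times a smooth even function, and $\pa_y\theta$ is $y$ times a form with smooth even coefficients. Since $y^3\vol_{S^2}$ and $y^2dy\wedge\vol_{S^2}$ are smooth on $\RR^3$, the form $F\wedge\vol_{S^2}$ is smooth on $X$.
\end{proof}

We recall the structure in Corollary \ref{folded}, following \cite{H}, \cite{B}. A folded hyperk\"ahler structure on a $4$-manifold consists of smooth closed $2$-forms $\omega_1,\omega_2,\omega_3$ which form a hyperk\"ahler triple off a hypersurface $Y$, and whose common square vanishes transversally along $Y$. On $Y$, the form $\omega_1$ restricts to zero, while $\omega_2$ and $\omega_3$ restrict to forms whose kernels span a contact structure. There is also an involution fixing $Y$ which reverses $\omega_1$ and preserves $\omega_2$ and $\omega_3$.

\begin{proof}[Proof of Corollary \ref{folded}]
Take $\Si=S^2$ with $n=r-1\geq5$ marked points. Let each profile drop from $2$ to $1$ at some $y_0\in(4N/n,N)$. Then $\int_0^N\chi=2N-ny_0/2<0$, so the solution exists, and $M$ is a smooth manifold.

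Form the double of $M$ by letting $y$ range over $[-N,N]$. The forms
\[
\omega_1=2\theta\wedge dy+H\,dx_1\wedge dx_2,\qquad\omega_2+i\omega_3=2\,dw\wedge dz=w(2i\theta-W\,dy)\wedge dz
\]
are smooth and closed on the double. Under $y\mapsto-y$ the first is odd and the second is even. Their common square is $4H\,\theta\wedge dy\wedge dx_1\wedge dx_2$, which vanishes transversally on $Y=\{y=0\}$ by \eqref{strict}. On $Y$ we have $\omega_1=0$, and the kernels of $\omega_2$ and $\omega_3$ span $\ker\theta$. This is a contact structure, because $d\theta|_Y=-\frac12\pa_yH\,dx_1\wedge dx_2\neq0$. Over the marked points the same computations apply in the coordinate $\zeta$.

It remains to identify the manifold. The function $-y$ on $M$ has a nondegenerate minimum along the sphere $\{y=N\}$. Its other critical points are the $n$ points of index two from Proposition \ref{jump}. Hence $M$ is built from one $0$-handle and $r$ two-handles. Its interior has trivial canonical bundle, so its intersection form is even. The double of such a handlebody is the connected sum of $r$ copies of $S^2\times S^2$ \cite[\S5.1]{GS}.
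\end{proof}

\end{document}
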